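# Metastable multiply continuous phases on periodic minimal surfaces in the Landau–Ginzburg model of microemulsions

Claude

*Autonomous unpublished manuscript*

## Abstract

Góźdź and Hołyst found numerically that the oil–water interfaces in several metastable phases of the Landau–Ginzburg model of microemulsions appear to be triply periodic minimal surfaces. We prove an existence theorem that covers all such surfaces. For any embedded triply periodic minimal surface and any $n\ge2$, there is an open set of model parameters with a metastable $n$-tuply continuous phase. Its $n-1$ interfaces are as close as we wish to the given surface, up to a deformation through minimal surfaces with the same lattice, genus and area. Neither symmetry nor nondegeneracy is assumed, and the cell size is free to relax. In particular, the genus and the number of labyrinths are both unbounded. We also prove that the interfaces of our bicontinuous phases are not exactly minimal. For nondegenerate surfaces, including P, D and G, we determine the leading term of their mean curvature.

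## I. Introduction

Surfactant films in mixtures of oil and water can order into periodic surfaces that divide space into interwoven labyrinths. Triply periodic minimal surfaces are the usual geometric models of such films. Góźdź and Hołyst$^{1)}$ connected these models to a physical free energy by minimizing the functional of Gompper and Schick$^{2)}$ on a grid with imposed cubic symmetry. They reported six minimal or presumably minimal interfaces, a surface of genus 73, and a quadruply continuous phase.

Here we prove that every periodic minimal surface gives rise to metastable phases of this functional, with any number of labyrinths. We also calculate how the interface fails to be minimal.

Further numerical examples were found in Ref. 3. The closest study is that of Schwarz and Gompper$^{4)}$. They observed numerically that the interfaces differ slightly from minimal surfaces. They explained the closeness, and estimated the lattice constant, with the curvature expansion of Gompper and Zschocke$^{5)}$, noting that their reasoning was not rigorous. Their formula for the lattice constant is proved below as an asymptotic law.

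The rigorous constructions known to us concern related equations. Pacard and Ritoré$^{6)}$ built Allen–Cahn solutions near nondegenerate minimal surfaces, and Caju and Gaspar$^{7)}$ allowed Jacobi fields generated by isometries. Multiple layers were obtained under a positivity condition on the curvature$^{8)}$, which fails at the flat points of a periodic minimal surface. These results give critical points rather than metastable phases. For the fourth order phase-field Willmore energy, critical points are known near the Clifford torus$^{9)}$ and near periodic plane curves$^{10)}$.

We use three established ideas. Interfaces with oscillating tails form bound states$^{11)}$. An expansion to high order can be justified by a spectral estimate$^{12)}$. Finitely many directions of a second variation can be controlled by a quadratic penalty$^{13)}$. The main work is to prove the spectral estimate for the present functional, and to remove the penalty without assuming nondegeneracy.

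## II. The model

The free energy is

$$F[\phi]=\int\big((\Delta\phi)^2+g(\phi)|\nabla\phi|^2+f(\phi)\big)\,d^3r,\qquad g=g_2\phi^2-g_0,\quad f=(\phi^2-1)^2(\phi^2+f_0).\tag1$$

Fix a lattice $\Lambda$ and put $\mathbb T=\mathbb R^3/\Lambda$. For $\phi\in H^2(\mathbb T)$ and $d>0$, let $\mathcal F(\phi,d)$ be the free energy per unit volume of $\phi(\cdot/d)$. A *metastable state* is a local minimum of $\mathcal F$ on $H^2(\mathbb T)\times(0,\infty)$. We always draw interfaces in $\mathbb T$, that is, in units of $d$.

A *periodic minimal surface* is a connected, nonplanar, properly embedded minimal surface invariant under a lattice $\Lambda$ of rank three. We choose $\Lambda$ to preserve each side. The quotient $\Sigma\subset\mathbb T$ has genus $p\ge3$ and area $\mathcal A$.

On any surface, $A$ is the second fundamental form, $H=\operatorname{tr}A$, $K=\det A$, and $J=-\Delta-|A|^2$. Our $H$ is twice the average curvature.

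Let $\mathcal K$ be the connected component of $\Sigma$ in the space of closed embedded minimal surfaces of the fixed torus $\mathbb T$. If $\Sigma$ is isolated up to translations, $\mathcal K$ consists of its translates. This holds when $\Sigma$ is *nondegenerate*, meaning that $\ker J$ comes only from translations. The genus three surfaces P, D and G are nondegenerate$^{14)}$.

**Theorem 1.** *Let $\Sigma$ be any periodic minimal surface, let $n,k\ge2$ be integers, and let $\delta>0$. There is a nonempty open set of parameters $(g_0,g_2,f_0)$, within distance $\delta$ of $(2,6,0)$ and with $g_0>2$, $f_0>0$, for which (1) has a metastable state $(\phi,d)$ with the following properties.*

*(a) Zero is a regular value of $\phi$. The set $\{\phi=0\}$ consists of $n-1$ disjoint normal graphs, of $C^k$ norm less than $\delta$, over one surface in $\mathcal K$.*

*(b) This set divides $\mathbb R^3$ into exactly $n$ connected triply periodic regions.*

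The second theorem involves constants $\kappa,\gamma,\omega_0>0$ and $\bar\kappa<0$ of the planar interface, defined in Part A.

**Theorem 2.** *Given $\Sigma$, let $f_*>0$ be sufficiently small. Put $g_2=6$, and let $g_0=2+2f_*+O(f_*^2)$ be the value for which the planar interface has zero tension at $f_0=f_*$. For $f_0=f_*-\kappa\eta^2/\omega_0$ and all small $\eta>0$, there is a bicontinuous metastable state $(\phi_\eta,d_\eta)$ as in Theorem 1, and the following hold.*

*(a) Its interface is not a minimal surface.*

*(b) If $\Sigma$ is nondegenerate, the interfaces converge smoothly to $\Sigma$ after translation as $\eta\to0$. The cell size and the mean curvature $H_\eta$ of the interface satisfy*

$$\eta^2d_\eta^2\to t_*=\frac{12\pi(p-1)|\bar\kappa|}{\kappa\mathcal A},\qquad d_\eta^2H_\eta\to-\frac{2\gamma}{\kappa}\,(2J-t_*)^{-1}\big(A^{ij}\nabla_i\nabla_jK\big)\not\equiv0.\tag2$$

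Below, $c$ and $C$ denote positive constants.

### A. Planar profiles

A planar critical point $U(z)$ solves

$$S_0(U):=U''''-g(U)U''-\tfrac12g'(U)U'^2+\tfrac12f'(U)=0.$$

Its tension is $\sigma=\int(U''^2+gU'^2+f)\,dz$. Let $L$ be the linearization of $S_0$ at $U$, and put $B=-2\partial_z^2+g(U)$. Stationarity under dilations of $z$ gives $\int f=\int(3U''^2+gU'^2)$. Hence

$$\sigma=2\langle BU',U'\rangle.\tag3$$

Assume $g(1)>0$ and $f''(1)>0$. Consider a solution with exactly $m$ zeros, all simple, such that $U(-z)=(-1)^mU(z)$ and $U\to1$ exponentially as $z\to+\infty$. We call it *admissible* if:

* (P1) $\sigma=0$;
* (P2) $L\ge c$ on the orthogonal complement of $U'$;
* (P3) $\langle Bv,v\rangle\ge-\langle Lv,v\rangle^{1/2}\|v\|$ for all $v\in H^2(\mathbb R)$.

By (P3), the second variation at a transverse wave number $\varrho$ satisfies

$$L+\varrho^2B+\varrho^4\ge\tfrac12(L+\varrho^4).\tag4$$

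By (3) we may define $V_1=L^{-1}BU'\perp U'$. Put

$$\kappa=\|U'\|^2-\langle LV_1,V_1\rangle,\qquad \bar\kappa=\int z^2(U''^2+gU'^2+f)-2\|U'\|^2,\qquad\omega_0=\int(1-U^2)^2 .$$

Taking $v=U'-sV_1$ in (P3) and letting $s\downarrow0$ gives $\kappa\ge\frac34\|U'\|^2$.

For $m=1$ we need one more constant. Let $K$ be a formal parameter, put $D_K\phi=\phi''+2Kz\phi'/(1+Kz^2)$, and set

$$I_K[\phi]=\int(1+Kz^2)\big((D_K\phi)^2+g\phi'^2+f\big)\,dz.\tag5$$

Since $L$ is invertible on odd functions, $U$ continues to a unique odd critical point as a power series in $K$. The critical value is $\sigma+\bar\kappa K+\gamma K^2+\dots$, and this defines $\gamma$.

**Lemma 1.** *For every $m\ge1$ there are admissible profiles with $g_2=6$, $g_0>2$, $f_0>0$ and $\bar\kappa<0$, such that $g_0-2$, $f_0$ and $|\bar\kappa|/\kappa$ are arbitrarily small. For $m=1$ they exist along the curve in Theorem 2, and $\gamma>0$.*

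*Proof for $m=1$.* Put $g_2=6$ and $g_0=2+b$. Integration by parts gives

$$I_K[\phi]=\int(1+Kz^2)\big((D_K\phi+\phi-\phi^3)^2-b\phi'^2+f_0(1-\phi^2)^2\big)\,dz.\tag6$$

The square is the phase-field Willmore density used in Refs. 9 and 10.

At $b=f_0=0$ the profile is $u_0=\tanh(z/\sqrt2)$. There $L=\ell^2$ and $B=2\ell$, where $\ell=-\partial_z^2+3u_0^2-1$. The operator $\ell$ has kernel $\mathbb Ru_0'$ and is at least $3/2$ on its complement. The implicit function theorem in odd functions therefore gives a profile $u$ for small $(b,f_0)$. It has one simple zero. Since $Lu'=0$, it satisfies (P2).

Moreover $\|Bu'\|$ is small, and $B\ge c$ on the complement of $u'$. If $\sigma=0$ and $v=su'+w$ with $w\perp u'$, then (3) gives $\langle Bv,v\rangle\ge-2|s|\|Bu'\|\|w\|$. This proves (P3).

At the origin, $\partial_b\sigma=-\|u_0'\|^2$ and $\partial_{f_0}\sigma=2\|u_0'\|^2$. Thus $\sigma=0$ on a curve $f_0=f_*$, $b=2f_*+O(f_*^2)$.

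It remains to find the signs of $\bar\kappa$ and $\gamma$. Put $W=(1-\phi^2)^2/4$. At the origin, the critical point $\phi_K$ of (6) makes the square vanish. It is therefore also critical for $\int(1+Kz^2)(\phi'^2/2+W)$. Its expansion is $\phi_K=u_0+2K\ell^{-1}(zu_0')+\dots$, and the critical value of this last functional is

$$I^0(K)=I^0(0)+K\|zu_0'\|^2-2K^2\langle zu_0',\ell^{-1}zu_0'\rangle+\dots$$

Stationarity under dilations gives

$$\int(1+Kz^2)\big(\phi_K'^2/2-W\big)=2K\,dI^0/dK.$$

So the derivative of the critical value of (6) in the direction $(b,f_0)=(2,1)$ is $-8K\,dI^0/dK$. Along the curve we obtain

$$\bar\kappa=-8f_*\|zu_0'\|^2+O(f_*^2),\qquad\gamma=32f_*\langle zu_0',\ell^{-1}zu_0'\rangle+O(f_*^2).\tag7$$

These have the stated signs.

*Proof for $m\ge2$.* Fix a small $f_*$ and its $b$. Let $f_0$ range over a short interval around $f_*$, on which $\sigma(u)$ increases through zero. All estimates will be uniform on this interval.

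The characteristic polynomial at $\phi=1$ is $P(\zeta)=\zeta^4-(4-b)\zeta^2+4(1+f_0)$. Because $b,f_0>0$, its roots are $\pm\zeta,\pm\bar\zeta$, where $\zeta=\alpha+i\beta$ and $\alpha,\beta>0$. The stable manifold theorem gives

$$u(z)-1=\operatorname{Re}(De^{-\zeta z})+O(e^{-2\alpha z}),\qquad D\ne0.$$

Choose centres $\xi_1<\dots<\xi_m$ whose gaps $l_i=\xi_{i+1}-\xi_i$ are within $1$ of a large number $R$. Put

$$\rho=e^{-\alpha R},\quad s_i=(-1)^{m-i},\quad u_i=s_iu(z-\xi_i),\quad U_\xi=1+\sum_i(u_i-s_i).$$

The tail estimate gives $S_0(U_\xi)=O(\rho)$ pointwise and $O(R\rho)$ in $L^2$. The same bounds hold for its $\xi$ derivatives.

A partition of unity on the scale $R$ shows that $L$ and $B$, formed at $U_\xi$, are uniformly positive on the complement of all the $u_i'$. The contraction principle then gives a unique small $w_\xi$ in that complement such that $S_0(U_\xi+w_\xi)\in\operatorname{span}\{u_i'\}$. It is $O(R\rho)$ in $H^4$, together with its $\xi$ derivatives. Critical points of $\hat\sigma(\xi)=\sigma(U_\xi+w_\xi)$ give exact solutions, and

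$$\partial_{\xi_i}\hat\sigma=-2\langle S_0(U_\xi),u_i'\rangle+O(R^2\rho^2).$$

To evaluate this, restrict the integral to the interval around $\xi_i$ bounded by the midpoints of the adjacent gaps. There linearize $S_0$ about $u_i$ in $r=U_\xi-u_i$. Each step costs $O(\rho^{3/2})$. The linearized operator annihilates $u_i'$, so only boundary terms remain. Up to $O(\rho^{3/2})$ these are the values of $[r,u_i']$, where

$$[r,v]=r'''v-r''v'+r'v''-rv'''-g(1)(r'v-rv').$$

We have $[e^{\zeta z},e^{-\zeta z}]=P'(\zeta)\ne0$ and $[e^{\zeta z},e^{-\bar\zeta z}]=0$. Inserting the tails gives

$$\nabla\hat\sigma=\nabla\sum_iV(l_i)+O(\rho^{3/2}),\qquad V(l)=\operatorname{Re}\big(D^2P'(\zeta)e^{-\zeta l}\big).\tag8$$

The error bound survives one differentiation in $\xi$, since derivatives of the tails obey the same estimates.

Take $R$ to be a distant local minimum of $V$, chosen continuously in $f_0$. Then $V''(R)\ge c\rho$. By (8), $\hat\sigma$ has a locally unique critical point with $\sum\xi_i=0$ and $l_i=R+o(1)$. Call the resulting solution $U$. Uniqueness gives its parity, and closeness to $U_\xi$ gives exactly $m$ simple zeros.

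Since $\sigma(U)=m\sigma(u)+O(R\rho)$, the intermediate value theorem gives an $f_0$ with $\sigma(U)=0$. At that value $\sigma(u)=O(R\rho)$.

For $x\in\mathbb R^m$ put $Z_x=\sum x_i\partial_{\xi_i}(U_\xi+w_\xi)$. Let $x^\perp$ be the part of $x$ orthogonal to $(1,\dots,1)$. We have $Z_{(1,\dots,1)}=-U'$ and $LZ_x\in\operatorname{span}\{u_i'\}$. Write any $v$ as $Z_x+w$ with $w\perp u_i'$ for all $i$. Then (8) gives

$$\langle Lv,v\rangle=\tfrac12D^2\hat\sigma(x,x)+\langle Lw,w\rangle\ge c\rho|x^\perp|^2+\|w\|^2 .$$

This proves (P2).

The quadratic form $\langle BZ_x,Z_x\rangle$ has matrix $\frac12\sigma(u)\delta_{ij}+O(R\rho)=O(R\rho)$. By (3), it vanishes at $x=(1,\dots,1)$. Consequently

$$\langle Bv,v\rangle\ge-CR\rho|x||x^\perp|-2\big(\|B_uu'\|+o(1)\big)|x|\|w\|,$$

where $B_u$ is the operator of the single interface. Here $|x|\le2\|v\|$. Thus (P3) holds if first $f_*$ is small and then $R$ is large.

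Finally, as $R\to\infty$ we have $f_0\to f_*$, $\|U'\|^2=m\|u'\|^2+o(1)$, and

$$\bar\kappa(U)=m\bar\kappa(u)+\sigma(u)\sum\xi_i^2+o(1)=m\bar\kappa(u)+o(1).$$

Equation (7) completes the proof. ∎

### B. Curved layers

Fix an admissible profile and its parameters. Put $\varepsilon=1/d$ and $\omega(\phi)=(1-\phi^2)^2/\omega_0$. For a smooth function $q$ on $\mathbb T$, define

$$E^q_\varepsilon[\phi]=\varepsilon^{-3}\int_{\mathbb T}\big(\varepsilon^4(\Delta\phi)^2+\varepsilon^2g|\nabla\phi|^2+f+\varepsilon^2q\,\omega(\phi)\big)\,dx.$$

For constant $q$, this is the energy (1) of one cell with $f_0$ shifted by $\varepsilon^2q/\omega_0$. Write its first variation as $2\varepsilon^{-3}\int S(\phi)v$.

Near a closed connected separating surface $\Gamma$, use coordinates $x=y+\varepsilon z\nu(y)$. The volume element is $\varepsilon j\,dy\,dz$, where $j=1+\varepsilon zH+\varepsilon^2z^2K$. Give $\nabla^iA$ the weight $i+1$, and give $\nabla^i\partial_\nu^lq$ the weight $i+l+2$. Gradients of functionals of $\Gamma$ are taken in $L^2$ with respect to normal displacements.

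**Lemma 2.** *For each $N\ge4$ there is a field $\Phi[\Gamma,q]=U(z)+\sum_{i=1}^N\varepsilon^iU_i(y,z)$, cut off to constants at a fixed distance from $\Gamma$, such that*

$$jS(\Phi)=X(y)U'(z)+O(\varepsilon^{N+1}e^{-c|z|}),\qquad X=\sum_{i=3}^N\varepsilon^iX_i,\tag9$$

$$E_\varepsilon^q[\Phi]=\mathcal W_q(\Gamma)+\bar\kappa\int_\Gamma K+O(\varepsilon),\qquad \mathcal W_q(\Gamma)=\int_\Gamma(\kappa H^2+q).\tag{10}$$

*The $U_i$ and $X_i$ are polynomials of weight $i$, and the coefficients of $U_i$ decay exponentially in $z$. Moreover $-2\|U'\|^2X_3=\operatorname{grad}\mathcal W_q$.*

*Proof.* Expand the metric and $q$ in powers of $\varepsilon z$. At order $i$, equation (9) reads

$$LU_i=X_iU'+(\text{known decaying terms of weight }i).$$

By (P2), this determines $X_i$ and $U_i\perp U'$. The remainder is a Taylor remainder involving at most $N+5$ derivatives of $\Gamma$. All the expansions may be differentiated with respect to $\Gamma$.

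At first order, $LU_1=X_1U'+HBU'$. So $X_1=0$ and $U_1=HV_1$.

For the field $U(z)$ alone, the energy integrand including $j$ is

$$j(U''^2+gU'^2+f)+2j_zU'U''+j_z^2U'^2/j .$$

Its $z$ integral vanishes at order $\varepsilon^0$ by (P1), and at order $\varepsilon$ by parity. At order $\varepsilon^2$ it equals $\|U'\|^2H^2+\bar\kappa K$. The correction $U_1$ adds $-H^2\langle LV_1,V_1\rangle$. The correction $U_2$ adds nothing at this order, because $U$ is critical. This proves (10).

Now displace $\Gamma$ with normal velocity $h$, keeping $q$ fixed. Put $Yh=-\varepsilon\dot\Phi$, the derivative being taken at fixed $x$. We have $\dot z=-h/\varepsilon$ and $\dot y=\varepsilon z(1+\varepsilon zA)^{-1}\nabla h$. A polynomial of weight $i$ linearizes to an operator of order at most $i+1$ in $h$. Hence

$$Yh=hU'+\sum_{i\ge1}\varepsilon^iY_ih.\tag{11}$$

The sum is finite, and $Y_i$ has order at most $i$, with smooth coefficients that decay exponentially in $z$, uniformly in $\varepsilon$.

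By (9), the variation of the energy is

$$-2\varepsilon^{-3}\int_\Gamma X\Big(\int U'\,Yh\,dz\Big)dy+O(\varepsilon^{N-2}).\tag{12}$$

Comparison with the variation of (10) gives $X_2=0$ and the formula for $X_3$. ∎

### C. Minimal surfaces and a penalty

**Lemma 3.** *The set $\mathcal K$ is compact, and is open among minimal surfaces. Its members have genus $p$ and area $\mathcal A$.*

*Proof.* Locally, Lyapunov–Schmidt reduction identifies the minimal surfaces with the critical set of a real analytic function of finitely many variables, the reduced area$^{15)}$. Such a set is locally connected, and the function is locally constant on it. Thus $\mathcal K$ is open and closed, with constant area and genus.

We use the compactness theorem for bounded area and genus$^{16)}$. A sequence in $\mathcal K$ has a subsequence converging, in Hausdorff distance, to a closed embedded minimal surface. Either the convergence is smooth with multiplicity one, or the limit is stable. For a one-sided limit, the theorem is applied in the double cover of a tubular neighbourhood.

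In the stable case, the test function $1$ gives $A=0$, so the limit is a flat two-torus. The surfaces then eventually lie in a thin product neighbourhood of it. Their height is a single-valued harmonic function, hence constant. This contradicts $p\ge3$. ∎

For a smooth map $\chi:\mathbb T\to\mathbb R^M$, put $\Psi(\Gamma)=\int_\Gamma\chi$ and

$$G_0(\Gamma;a,t)=\int_\Gamma H^2-t|\Gamma|+|\Psi(\Gamma)-a|^2 .$$

**Lemma 4.** *One can choose $\chi$, a bounded neighbourhood $\Omega$ of $\Psi(\mathcal K)$, and $t_0>0$ as follows. For $(a,t)\in\bar\Omega\times[0,t_0]$, the functional $G_0$ has a smooth family of critical surfaces $\Gamma_{a,t}$, as close to $\mathcal K$ as we wish, with Hessian at least $c\|h\|_{H^2}^2$. Their critical values $e(a,t)$ satisfy*

$$e(\Psi(\Sigma),t)=-t\mathcal A,\qquad e\ge-1.01\,t\mathcal A,\qquad e>0\ \text{ for }a\in\partial\Omega.\tag{13}$$

*Proof.* At $\Sigma'\in\mathcal K$ we have $D\Psi\,h=\int h\,\partial_\nu\chi$. Choose components of $\chi$ whose normal derivatives span $\ker J$. Then $(J,D\Psi)$ is injective with closed range. It follows that $\Gamma\mapsto(H,\Psi)$ is injective, with injective derivative, near $\Sigma'$.

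Cover $\mathcal K$ by finitely many such neighbourhoods and collect the components. The pairs of surfaces that share no neighbourhood form a compact set. Each pair is distinguished by a bump function, so finitely many further components make $\Psi$ injective on $\mathcal K$.

For $a=\Psi(\Sigma')$ and $t=0$, the Hessian at $\Sigma'$ is

$$2\|Jh\|^2+2|D\Psi\,h|^2\ge c\|h\|^2_{H^2}.$$

The implicit function theorem gives a local branch of critical surfaces, smooth by elliptic regularity. Since $\Psi^{-1}$ is uniformly continuous on $\Psi(\mathcal K)$, local uniqueness joins these branches into one family over a small neighbourhood $\bar\Omega$.

The surface $\Sigma$ is critical for $a=\Psi(\Sigma)$ and every $t$, which gives the first relation in (13). The second holds once $|\Gamma_{a,t}|\le1.01\mathcal A$. Finally, $e(a,0)\ge0$. Equality forces $\Gamma_{a,0}$ to be minimal, and then $a\in\Psi(\mathcal K)$ by Lemma 3. So $e(\cdot,0)$ has a positive minimum on $\partial\Omega$, and the third relation holds for small $t_0$. ∎

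### D. Stability of the penalized state

The diffuse versions of $\Psi$ and $G_0$ are

$$\Psi_\varepsilon[\phi]=\varepsilon^{-1}\int_{\mathbb T}\chi\,\omega(\phi),\qquad G_\varepsilon[\phi;a,t]=E_\varepsilon^{-\kappa t}[\phi]+\kappa|\Psi_\varepsilon[\phi]-a|^2 .$$

To make $\Phi[\Gamma,q]$ nearly critical for $G_\varepsilon$, we solve for $(\Gamma,\lambda)$ the equations

$$\varepsilon^{-3}X[\Gamma,q]=0,\qquad\lambda=2\big(\Psi_\varepsilon[\Phi[\Gamma,q]]-a\big),\qquad\text{where } q=\kappa(\lambda\cdot\chi-t).\tag{14}$$

At $\varepsilon=0$ these say that $\Gamma$ is critical for $G_0$. After elimination of $\lambda$, their linearization is a multiple of the Hessian of $G_0$, which is invertible. We can therefore solve (14) order by order in $\varepsilon$, up to errors $O(\varepsilon^{N+1})$.

This gives $\lambda_\varepsilon$, a surface $\Gamma_\varepsilon$ that is $O(\varepsilon)$-close to $\Gamma_{a,t}$ in every $C^k$, and a field $\Phi$. They depend smoothly on $(a,t)$. Reversing the normal changes at most the sign of $\Phi$, which does not affect $G_\varepsilon$.

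**Lemma 5.** *Let $N\ge100$. For small $\varepsilon$, uniformly in $(a,t)$,*

$$D^2G_\varepsilon[\Phi](v,v)\ge c\,\varepsilon^5\|v\|^2_{H^2(\mathbb T)}.$$

*Proof.* For functions on $\mathbb T$ write

$$\|v\|^2=\varepsilon^{-1}\int v^2,\qquad \|v\|_*^2=\|v\|^2+\|\varepsilon\nabla v\|^2+\|\varepsilon^2\nabla^2v\|^2 .$$

Let $|h|_s$ be the $H^s$ norm on $\Gamma=\Gamma_\varepsilon$. Put $Q(v,w)=\varepsilon^{-1}\int w\,DS(\Phi)v$, with $q$ fixed, and $Q(v)=Q(v,v)$. Then

$$\tfrac12\varepsilon^2D^2G_\varepsilon(v,v)=Q(v)+\kappa\varepsilon^2|D\Psi_\varepsilon v|^2+O(\varepsilon^N)\|v\|^2.\tag{15}$$

Interpolation gives the Gårding inequality

$$\|v\|_*^2\le CQ(v)+C'\|v\|^2.\tag{16}$$

*Step 1: short waves.* Choose cutoffs with $\theta_1^2+\theta_2^2=1$, varying on the scale $\varepsilon^{-1/2}$ in $z$. Let $\theta_1=1$ for $|z|\le\varepsilon^{-1/2}$ and $\theta_1=0$ for $|z|\ge2\varepsilon^{-1/2}$. Define

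$$\Pi v(y)=\int\theta_1vU'\,dz\Big/\int U'^2\,dz.$$

We have $Q(v)=Q(\theta_1v)+Q(\theta_2v)+O(\varepsilon^{1/2})\|v\|_*^2$.

On the support of $\theta_2$, the field $\Phi$ is exponentially close to $\pm1$. Thus $Q(\theta_2v)\ge c\|\theta_2v\|^2$.

On the support of $\theta_1$, the coefficients of $Q$ differ by $O(\varepsilon^{1/2})$ from those for the profile $U$ on the product $\Gamma\times\mathbb R$. Expand in eigenfunctions of $\Delta_\Gamma$ and use (4) and (P2). This gives

$$Q(v)\ge c\big(\|\theta_2v\|^2+\|\theta_1v-(\Pi v)U'\|_{L^2(\Gamma\times\mathbb R)}^2+\varepsilon^4|\Delta_\Gamma\Pi v|_0^2\big)-C\varepsilon^{1/2}\|v\|_*^2 .$$

Let $\mathcal L$ be the span of the eigenfunctions of $-\Delta_\Gamma$ with eigenvalue at most $\varepsilon^{-9/5}$. If $\Pi w\perp\mathcal L$, then $\varepsilon^4|\Delta_\Gamma\Pi w|_0^2\ge\varepsilon^{2/5}|\Pi w|_0^2$. Since $2/5<1/2$, we can absorb the error by (16):

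$$Q(w)\ge c\big(\varepsilon^{2/5}\|w\|^2+\varepsilon^4|\Pi w|_2^2\big)\qquad\text{if }\Pi w\perp\mathcal L.\tag{17}$$

*Step 2: long waves.* For $h\in\mathcal L$ we have $\varepsilon^i|h|_{s+i}\le C\varepsilon^{i/10}|h|_s$. By (11),

$$\|Yh\|\le C|h|_0,\qquad|\Pi Yh-h|_s\le C\varepsilon^{1/10}|h|_s\quad(s=0,2).\tag{18}$$

Consequently every $v$ has a unique decomposition $v=Yh+w$ with $h\in\mathcal L$ and $\Pi w\perp\mathcal L$.

Differentiate (9) with respect to $\Gamma$, and use that $X=O(\varepsilon^{N+1})$ at $\Gamma_\varepsilon$. We get $j\,DS(\Phi)Yh=-\varepsilon\dot XU'$, with an error of norm at most

$$C\varepsilon^{N+1}|h|_{N+5}\le C\varepsilon^{(N-35)/10}|h|_0\le C\varepsilon^6|h|_0 .$$

Hence, for any test function $\tilde v$,

$$Q(Yh,\tilde v)=\varepsilon^4\int_\Gamma\Big(\mathcal P_0h+\sum_{i\ge1}\varepsilon^i\mathcal P_ih\Big)\Pi\tilde v+O(\varepsilon^6)|h|_0\|\tilde v\|.\tag{19}$$

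By Lemma 2, $\mathcal P_0$ is half the linearization of $\operatorname{grad}\mathcal W_q$. It equals $\kappa\Delta_\Gamma^2$ plus terms of order at most three. The operator $\mathcal P_i$ has order at most $i+4$. So the finite sum in (19) has $H^{-2}$ norm at most $C\varepsilon^{1/10}|h|_2$.

Since $\Delta_\Gamma^2h\in\mathcal L$, it is orthogonal to $\Pi w$. The other terms of $\mathcal P_0h$ pair with $\Pi w$ to give at most

$$C|h|_2|\Pi w|_1\le C\varepsilon^{9/10}|h|_2|\Pi w|_2.$$

With (18) we obtain

$$|Q(Yh,w)|\le C\varepsilon^{41/10}|h|_2|\Pi w|_2+C\varepsilon^6|h|_0\|w\|,\qquad Q(Yh)=\varepsilon^4\int h\,\mathcal P_0h+O(\varepsilon^{41/10})|h|_2^2.\tag{20}$$

*Step 3: the penalty.* Differentiating $\Psi_\varepsilon[\Phi]=\Psi(\Gamma)+O(\varepsilon)$ and integrating by parts on $\Gamma$ gives

$$D\Psi_\varepsilon Yh=-\varepsilon D\Psi\,h+O(\varepsilon^2)|h|_0.$$

Also $|D\Psi_\varepsilon w|\le C\|w\|$. Therefore

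$$\varepsilon^2|D\Psi_\varepsilon v|^2\ge\varepsilon^4|D\Psi\,h|^2-C\varepsilon^5|h|_0^2-C\varepsilon\|w\|^2.\tag{21}$$

Up to $O(\varepsilon)|h|_2^2$, the form $\int h\mathcal P_0h+\kappa|D\Psi\,h|^2$ is $\kappa/2$ times the Hessian of $G_0$. By Lemma 4 it is at least $c|h|_2^2$.

Adding (17), (20) and (21), we see that (15) is at least

$$c\big(\varepsilon^4|h|_2^2+\varepsilon^{2/5}\|w\|^2\big)\ge c\varepsilon^4\|v\|^2 .$$

By (16) it is also at least $c\varepsilon^4\|v\|_*^2$. Finally, $\|v\|_*^2\ge\varepsilon^3\|v\|^2_{H^2(\mathbb T)}$. ∎

We now pass to an exact minimum. Since $H^2(\mathbb T)\subset L^\infty$, the third derivative of $G_\varepsilon$ is $O(\varepsilon^{-3})$ on the unit $H^2$ ball about $\Phi$. By Lemma 5, $G_\varepsilon$ is uniformly convex on the ball of radius $\varepsilon^9$. Its gradient at $\Phi$ is $O(\varepsilon^{N-2})$ by (9) and (14).

Thus $G_\varepsilon$ has a unique minimum $\phi_{\varepsilon,a,t}$ in this ball, at distance $O(\varepsilon^{N-7})$ from $\Phi$. It depends continuously on $(\varepsilon,a,t)$. By uniqueness, it is unchanged for small $\varepsilon$ when $N$ is increased.

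Each step of elliptic regularity for $\phi_{\varepsilon,a,t}-\Phi$ loses a power of $\varepsilon$ that does not depend on $N$. We may therefore make this difference smaller than any given power of $\varepsilon$, in any given $C^k$.

In particular, $\phi_{\varepsilon,a,t}=U(z)+O(\varepsilon)$ smoothly in $(y,z)$, and it is close to $\pm1$ away from the layer. Its zero set is regular. It consists of $m$ disjoint graphs over $\Gamma_\varepsilon$, of $C^k$ norm $O(\varepsilon)$. By (10) and the Gauss–Bonnet theorem,

$$G_\varepsilon[\phi_{\varepsilon,a,t};a,t]=\kappa\big(e(a,t)+\Theta\big)+O(\varepsilon),\qquad\Theta=-4\pi(p-1)\bar\kappa/\kappa.\tag{22}$$

### E. Metastable phases

*Proof of Theorem 1.* Apply Lemma 4 so that each $\Gamma_{a,t}$ is a graph of $C^k$ norm less than $\delta/2$ over a member of $\mathcal K$. Then apply Lemma 1 with $m=n-1$, so that $0<9\Theta/\mathcal A<t_0$.

Lower $f_0$ by $\kappa\eta^2/\omega_0$, and put $t=\eta^2d^2$. For the new parameters,

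$$d^{-3}G_{1/d}[\phi;a,t]=|\mathbb T|\,\mathcal F(\phi,d)+\kappa d^{-3}|\Psi_{1/d}[\phi]-a|^2.\tag{23}$$

Write $t=s\Theta/\mathcal A$ with $s\in[1,9]$. Then $\varepsilon=1/d$ is comparable to $\eta$.

First minimize (23) over $\phi$ in the ball of Part D. By (22), the result is a positive constant times

$$s^{-3/2}\big(1+e(a,t)/\Theta\big)+O(\eta).\tag{24}$$

We evaluate the leading term using (13).

* At $a=\Psi(\Sigma)$ and $s=3$, it equals $-2/3^{3/2}<-0.38$.
* At $s=1$ and at $s=9$, it exceeds $-0.3$ for every $a$.
* For $a\in\partial\Omega$, it is positive.

For small $\eta$, the minimum of (24) over $\bar\Omega\times[1,9]$ is therefore interior. It gives a triple $(\phi_\eta,d_\eta,a_\eta)$. The balls vary continuously and $\phi_\eta$ is interior to its ball, so this triple is a local minimum of (23) in all three variables.

Varying $a$ alone gives

$$a_\eta=\Psi_{1/d_\eta}[\phi_\eta].\tag{25}$$

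So the penalty vanishes at the minimum. For any $(\phi,d)$ near $(\phi_\eta,d_\eta)$, the point $a=\Psi_{1/d}[\phi]$ is near $a_\eta$. Inserting it in (23) gives $\mathcal F(\phi,d)\ge\mathcal F(\phi_\eta,d_\eta)$. The state is metastable.

Statement (a) follows from Part D. Each member of $\mathcal K$ is isotopic to $\Sigma$, so its lift to $\mathbb R^3$ is connected and has two connected sides. The $n-1$ sheets thus bound two labyrinths and $n-2$ connected shells. This proves (b).

Finally, fix $\eta$ and perturb $(g_0,g_2,f_0)$. The functional changes by a uniformly small amount in $C^2$ on our compact family of balls. Uniform convexity and the strict boundary inequalities for (24) persist. The minima in the balls move continuously in $H^2$, and hence in every $C^k$ by elliptic regularity. The conclusions therefore hold on an open set of parameters. ∎

Traizet$^{17)}$ proved that every flat three-torus contains a closed orientable embedded minimal surface of each genus $p\ge3$, $p\ne4$. Together with Theorem 1, this gives the following.

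**Corollary.** *For every lattice, every $p\ge3$ with $p\neq4$, and every $n\ge2$, an open set of parameters admits a metastable $n$-tuply continuous phase whose interfaces all have genus $p$ per cell.*

High genus here does not come from repeating a smaller cell. Suppose a sheet has a lattice of side-preserving periods containing $\Lambda$ with index $i$. Its quotient has genus $p'$, where $p-1=i(p'-1)$. The three coordinate forms are independent in the cohomology of that quotient, because its lift is connected. They span an isotropic subspace, because the quotient separates its torus. So $p'\ge3$, and $i=1$ whenever $p-1$ is prime.

### F. The mean curvature of the interface

On a minimal surface, a normal displacement $h$ gives $\dot K=A^{ij}\nabla_i\nabla_jh$. Since $\operatorname{div}A=0$, it follows that

$$\operatorname{grad}\int K^2=2A^{ij}\nabla_i\nabla_jK.\tag{26}$$

**Lemma 6.** *The function (26) does not vanish identically on any periodic minimal surface.*

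*Proof.* Near a point with $K\ne0$, choose a coordinate $w=x+iy$ in which the metric is $e^{2\psi}|dw|^2$ and $A=\operatorname{Re}dw^2$. Then $K=-e^{-4\psi}$ and $4\psi_{w\bar w}=e^{-2\psi}$. A direct calculation gives

$$A^{ij}\nabla_i\nabla_jK=16e^{-8\psi}\operatorname{Re}(\psi_{ww}-6\psi_w^2).$$

Suppose this vanishes. The equation for $\psi$ shows that $\psi_{ww}+\psi_w^2$ is holomorphic. Hence $\operatorname{Re}\psi_w^2$ is harmonic. But

$$(\psi_w^2)_{w\bar w}=\tfrac12e^{-2\psi}(\psi_{ww}-2\psi_w^2),$$

so $\operatorname{Re}(\psi_{ww}-2\psi_w^2)=0$ as well. Subtracting gives $\operatorname{Re}\psi_w^2=0$, that is, $\psi_x^2=\psi_y^2$.

By analyticity, $\psi$ depends only on one of the variables $s=(x\pm y)/\sqrt2$. The equation $\psi''=e^{-2\psi}$ then gives $e^\psi=c^{-1}\cosh c(s-s_0)$. These are the fundamental forms of a helicoid. By unique continuation the whole surface is a helicoid, which is not triply periodic. ∎

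*Proof of Theorem 2.* Use the states of Part E with $m=1$. We first extend (10) by two orders, for constant $q$.

Reversing $\nu$ changes $A$ to $-A$ and leaves the energy unchanged. Every term is thus even in $A$. A scalar contraction contains an even number of derivatives, so only even weights occur.

At weight four, integration by parts and the Codazzi equations reduce the terms with derivatives to $\int|\nabla A|^2$ and $\int|\nabla H|^2$. Simons' identity expresses the first through the second and quartic terms. Hence, up to a term depending only on $q$, $\varepsilon$ and the genus,

$$E^q_\varepsilon[\Phi]=\mathcal W_q+\varepsilon^2\int_\Gamma\big(\gamma'K^2+c_1H^4+c_2H^2K+c_3|\nabla H|^2+c_4qH^2+c_5q^2\big)+O(\varepsilon^3),\tag{27}$$

with real constants $\gamma',c_1,\dots,c_5$.

To identify $\gamma'$, take $\Gamma=\Sigma$ and $q=0$. Then $j=1+\varepsilon^2Kz^2$ and $U_1=0$, and $U_2$ is the first correction in the problem (5). Tangential derivatives enter at weight four only through a multiple of $\int\Delta K=0$. Thus $\gamma'=\gamma$, which is positive by (7).

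By (14) and (25), $\lambda_\varepsilon$ is smaller than any prescribed power of $\varepsilon$ when $N$ is large. The same then holds for $X[\Gamma_\varepsilon,-\kappa t]$ and, by (12), for the gradient of (27) at $\Gamma_\varepsilon$. Since $\operatorname{grad}\int H^2=2JH+H^3$, we obtain on $\Gamma_\varepsilon$, in every $C^k$,

$$\kappa(2J+H^2-t)H+\varepsilon^2\gamma\operatorname{grad}\!\int K^2=O\big(\varepsilon^2\|H\|_{C^{k+4}}+\varepsilon^3\big).\tag{28}$$

The interface is a graph over $\Gamma_\varepsilon$ of height $-\varepsilon^2HV_1(0)/U'(0)+O(\varepsilon^3)$. Therefore, in $C^k$,

$$H_\eta=H+O\big(\varepsilon^2\|H\|_{C^{k+2}}+\varepsilon^3\big).\tag{29}$$

(a) Suppose $H_\eta\equiv0$ along a sequence $\eta\to0$. The surfaces $\Gamma_\varepsilon$ are bounded in every $C^k$. So (29) gives first $H\to0$, and then $H=o(\varepsilon^2)$, in every $C^k$. A subsequence of $\Gamma_\varepsilon$ converges to a member of $\mathcal K$. Dividing (28) by $\varepsilon^2$ shows that (26) vanishes on this surface, contrary to Lemma 6.

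(b) Write a surface near $\mathcal K$ as the graph of $h\perp\ker J$ over a translate of $\Sigma$. Then

$$\int H^2\ge c\|h\|_{H^2}^2,\qquad \big||\Gamma|-\mathcal A\big|\le C\|h\|^2_{H^1}.$$

For small $t_0$ it follows that $e(a,t)\ge-t\mathcal A$, with equality only if $\Gamma_{a,t}$ is a translate of $\Sigma$.

The function $s^{-3/2}(1-s)$ has its only minimum at $s=3$. By (24), $t\to3\Theta/\mathcal A=t_*$, and $\Gamma_\varepsilon\to\Sigma$ after translation.

For small $f_*$, the number $t_*/2$ lies between zero and the first positive eigenvalue of $J$. So $2J-t_*$ is invertible. Equations (26), (28) and (29) now give (2), and the limit is nonzero by Lemma 6. ∎

## III. Summary

Every embedded triply periodic minimal surface, up to deformation through minimal surfaces in its own torus, carries metastable phases of the Landau–Ginzburg model with any number of labyrinths. These phases are local minima with respect to the cell size and to all perturbations with the periodicity of the cell, whether symmetric or not.

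For the bicontinuous phases of Theorem 2, the identification of the interface with a minimal surface is only asymptotic. In the nondegenerate case the physical curvatures are of order $d^{-1}$, while the physical mean curvature is of exact order $d^{-3}$. It is driven by the $\int K^2$ term of the interfacial energy, for which no periodic minimal surface is stationary.

The parameter sets obtained here lie near $(g_0,g_2,f_0)=(2,6,0)$ and depend on the surface and on $n$. The proof does not reach the point $(3,7.01,0)$ used in the computations of Ref. 1. It also does not address stability under shear of the lattice.

## References

1) W. Góźdź and R. Hołyst, *From the Plateau problem to periodic minimal surfaces in lipids, surfactants and diblock copolymers*, arXiv:cond-mat/9604003.
2) G. Gompper and M. Schick, *Phys. Rev. Lett.* **65**, 1116 (1990).
3) W. Góźdź and R. Hołyst, *Phys. Rev. Lett.* **76**, 2726 (1996); *Phys. Rev. E* **54**, 5012 (1996).
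4) U. S. Schwarz and G. Gompper, *Phys. Rev. E* **59**, 5528 (1999), arXiv:cond-mat/9903406, Sec. IV.
5) G. Gompper and S. Zschocke, *Phys. Rev. A* **46**, 4836 (1992).
6) F. Pacard and M. Ritoré, *J. Differential Geom.* **64**, 359 (2003).
7) R. Caju and P. Gaspar, arXiv:1906.05938.
8) M. del Pino, M. Kowalczyk, J. Wei and J. Yang, *Geom. Funct. Anal.* **20**, 918 (2010).
9) M. Rizzi, arXiv:1509.01063.
10) A. Malchiodi, R. Mandel and M. Rizzi, arXiv:1705.05607.
11) W. D. Kalies and R. C. A. M. VanderVorst, *J. Differential Equations* **131**, 209 (1996); B. Sandstede, *Trans. Amer. Math. Soc.* **350**, 429 (1998).
12) N. D. Alikakos, P. W. Bates and X. Chen, *Arch. Rational Mech. Anal.* **128**, 165 (1994); M. Fei and Y. Liu, *ibid.* **241**, 1655 (2021).
13) B. White, *J. Reine Angew. Math.* **457**, 203 (1994).
14) M. Koiso, P. Piccione and T. Shoda, *Ann. Inst. Fourier* **68**, 2743 (2018); M. Ross, *Differential Geom. Appl.* **2**, 179 (1992).
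15) L. Simon, *Ann. of Math.* **118**, 525 (1983).
16) B. White, *On the compactness theorem for embedded minimal surfaces in 3-manifolds with locally bounded area and genus*, arXiv:1503.02190.
17) M. Traizet, *J. Differential Geom.* **79**, 243 (2008).
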